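\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\thi}{\mathrm{th}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\cfdhat}{\widehat{\mathit{CFD}}}
\newcommand{\cfam}{\mathit{CFA}^-}
\newcommand{\bt}{\boxtimes}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\xl}[1]{\xleftarrow{#1}}

\begin{document}

\title[Twisted Mazur satellites are Floer thick]
{A short proof that twisted Mazur pattern satellite knots are Floer thick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petkova and Wong proved that the twisted Mazur pattern satellite knots $Q_n(K)$
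are Floer homologically thick, apart from two. We give a short proof. One
commutator in the bordered grading group, applied to four homology classes, shows
that $Q_n(K)$ has thickness at least $2g(K)+|n|-1$. Only three knots are then
left to inspect.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The knot Floer homology $\hfkhat(K)$ of a knot $K\subset S^3$, due to
Ozsv\'ath--Szab\'o \cite{OSknot} and Rasmussen \cite{Ras}, carries a Maslov
grading $M$ and an Alexander grading $A$. We work over $\F_2$ and put
$\delta=M-A$. The \emph{thickness} $\thi(K)$ is the largest difference between
the $\delta$-gradings of two nonzero homogeneous classes. The knot is
\emph{$\delta$-thin} if $\thi(K)=0$, and \emph{$\delta$-thick} otherwise.

Quasi-alternating knots are thin \cite{MO}, whereas satellite operations tend to
produce thick knots; Dey proved this for cables \cite{Dey}. Let $Q$ be the Mazur
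pattern in the solid torus $V$, as drawn in \cite[Figure 2]{Lev} and
\cite[Figure 1]{PW}. Identifying $V$ with an $n$-framed neighborhood of $K$
carries $Q$ to a knot $Q_n(K)$. Write $O$ for the unknot. Our aim is to reprove
the main theorem of Petkova and Wong.

\begin{theorem}[{\cite[Theorem 1.0.1]{PW}}]\label{thm:main}
Let $K\subset S^3$ be a knot and $n$ an integer. Then $Q_n(K)$ is $\delta$-thin
if and only if $K=O$ and $n\in\{0,-1\}$.
\end{theorem}

The two thin satellites are the unknot and $5_2$, though we will not need to
know this. By \cite{MO}, the theorem has the following consequence.

\begin{corollary}
Apart from $Q_0(O)$ and $Q_{-1}(O)$, no $Q_n(K)$ is quasi-alternating.
\end{corollary}

We deduce Theorem~\ref{thm:main} from an inequality involving the 3-genus $g(K)$.

\begin{theorem}\label{thm:bound}
For every knot $K\subset S^3$ and every integer $n$,
\[\thi(Q_n(K))\geq 2g(K)+|n|-1.\]
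\end{theorem}

This also recovers the fact that $\thi(Q_n(K))\to\infty$ as $n\to\pm\infty$
\cite[Theorem 1.0.3]{PW}. The values found in \cite[Section 6.1]{PW} show that
equality holds when $K$ is thin and $n<-2g(K)$.

The original proof of Theorem~\ref{thm:main} tabulates the gradings of all types
of generators in a bordered tensor product, and divides into cases according to
the bigradings of $\hfkhat(K)$. It needs the fact that the rank of $\hfkhat$
detects the trefoils, and a further computation for unknot and trefoil
companions. Bodish \cite[Theorems 1.4 and 1.5]{Bod} gave a second proof, which
covers a larger family of patterns. He passes to immersed curves, applies the
pairing theorem of Chen--Hanselman \cite{CH}, and finds arrows of length greater
than one in the pairing diagrams. Chen--Zemke--Zhou \cite{CZZ} find long arrows
for L-space satellite operators by means of their satellite formula and a
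structure theorem for knot Floer complexes.

Our proof does not try to locate two classes in different $\delta$-gradings.
Instead we take two generators on the pattern side and two on the companion
side, and form the alternating sum of the $\delta$-gradings of the four
products. The Maslov gradings of both sides cancel from this sum, so they never
have to be computed. The two pattern generators take part in no operation of the
hat module, so no differential has to be computed either. The resulting proof of
Theorem~\ref{thm:bound} is the same for all companions, and its only two cases
are $n\leq0$ and $n>0$.

\subsection*{Organization}
Section~\ref{sec:prelim} states the general results that we quote.
Section~\ref{sec:tensor} recalls Levine's module for the Mazur pattern and proves
three lemmas. Section~\ref{sec:thick} proves Theorems~\ref{thm:bound}
and~\ref{thm:main}.

\subsection*{Acknowledgments}
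We use the same tensor product and conventions as \cite{PW}, but none of the
results proved there. The closest earlier step is in the proof of
\cite[Theorem 1.0.3]{PW}, which observes that the products of $x_6$ with the
unstable chain survive in homology. The idea of working in the extreme Alexander
gradings of the companion's bordered invariant comes from Hedden--Levine
\cite{HL}. Lemma~\ref{lem:mixed} is a formal consequence of the grading theory of
\cite{LOT}; compare Levine's gluing formula for the Alexander grading
\cite[Section 2]{Lev}.

\section{Preliminaries from bordered Floer theory}\label{sec:prelim}

We use two facts about knot Floer homology. The largest and smallest Alexander
gradings in $\hfkhat(K)$ are $g(K)$ and $-g(K)$ \cite[Theorem 1.2]{OSgenus}. There
is also a symmetry $\hfkhat_M(K,A)\cong\hfkhat_{M-2A}(K,-A)$ \cite{OSknot}, which
preserves $\delta$. Everything else in this section is due to
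Lipshitz--Ozsv\'ath--Thurston \cite[Chapter 11]{LOT}.

\subsection*{Gradings}
The torus algebra has idempotents $\iota_0,\iota_1$ and further basis elements
$\rho_I$, for $I\in\{1,2,3,12,23,123\}$. Its grading group $G$ consists of the
quadruples $(a;b,c;d)$ with $a,b,c\in\frac12\Z$ and $b+c,d\in\Z$, multiplied by
\begin{equation}\label{eq:law}
(a;b,c;d)(a';b',c';d')=(a+a'+bc'-cb';\ b+b',\ c+c';\ d+d').
\end{equation}
The homomorphism $\pi(a;b,c;d)=(b,c)$ has central kernel, containing
$\lambda=(1;0,0;0)$ and $u=(0;0,0;1)$. We suppress $\gr$ when evaluating a
function on a grading. Then
\[
\pi(\rho_1)=(\tfrac12,-\tfrac12),\qquad
\pi(\rho_2)=(\tfrac12,\tfrac12),\qquad
\pi(\rho_3)=(-\tfrac12,\tfrac12),
\]
and $\pi(\rho_I)$ is the sum of $\pi(\rho_i)$ over the digits $i$ of $I$.

A pattern $P\subset V$ has a type $A$ module $\cfam(V,P)$ over $\F_2[U]$, graded
by $\langle h_A\rangle\backslash G$ for some $h_A\in G$. The $n$-framed
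complement $X_{K,n}$ of $K$ has a type $D$ structure $\cfdhat(X_{K,n})$ with
coefficient maps $D_I$, graded by $G/\langle h_D\rangle$, where $\pi(h_D)=(1,n)$.
On homogeneous elements,
\begin{align}
m_{l+1}(x,\rho_{I_1},\dots,\rho_{I_l})=U^iy
 &\ \Longrightarrow\
 \gr(y)=\gr(x)\,\gr(\rho_{I_1})\cdots\gr(\rho_{I_l})\,\lambda^{l-1}u^i,
 \label{eq:grA}\\
D_Iv\neq0
 &\ \Longrightarrow\
 \gr(D_Iv)=\lambda^{-1}\gr(\rho_I)^{-1}\gr(v).\label{eq:grD}
\end{align}

\subsection*{The knot complement}
Put $\tau=\tau(K)$. By \cite[Theorems 11.26 and A.11]{LOT}, $\cfdhat(X_{K,n})$ has
a graded model $N$ with $D_\emptyset=0$ and $\iota_0N=\hfkhat(K)$. The grading of
a homogeneous $s\in\iota_0N$ has a representative with $\pi=(0,-A(s))$. There are
homogeneous bases $\xi_0,\dots,\xi_{2k}$ and $\eta_0,\dots,\eta_{2k}$ of
$\iota_0N$ with
\begin{equation}\label{eq:alex}
A(\xi_0)=\tau=-A(\eta_0),\qquad A(\xi_{2i-1})>A(\xi_{2i}),\qquad
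A(\eta_{2i-1})<A(\eta_{2i})
\end{equation}
for $1\leq i\leq k$. The coefficient maps are given by the chains
\[
\xi_{2i-1}\xr{D_1}\bullet\xl{D_{23}}\cdots\xl{D_{23}}\bullet\xl{D_{123}}\xi_{2i},
\qquad
\eta_{2i-1}\xr{D_3}\bullet\xr{D_{23}}\cdots\xr{D_{23}}\bullet\xr{D_2}\eta_{2i},
\]
each containing at least one dot, and by one unstable chain with $|n-2\tau|$ dots:
\[
\begin{array}{ll}
\xi_0\xr{D_1}\bullet\xl{D_{23}}\cdots\xl{D_{23}}\bullet\xl{D_3}\eta_0
 &\quad\text{if } n<2\tau,\\[2pt]
\xi_0\xr{D_{12}}\eta_0&\quad\text{if } n=2\tau,\\[2pt]
\xi_0\xr{D_{123}}\bullet\xr{D_{23}}\cdots\xr{D_{23}}\bullet\xr{D_2}\eta_0
 &\quad\text{if } n>2\tau.
\end{array}
\]
The dots form a homogeneous basis of $\iota_1N$.

\subsection*{The pairing theorem}
Take a model of $\cfam(V,P)$ with finitely many operations. The complex
$\cfam(V,P)\bt N$ is spanned by the products $x\bt v$ of elements in the same
idempotent, and
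\[
\partial(x\bt v)=\sum_{l\geq0}\ \sum_{I_1,\dots,I_l}
m_{l+1}(x,\rho_{I_1},\dots,\rho_{I_l})\bt D_{I_l}\cdots D_{I_1}v .
\]
By \cite[Theorems 11.19 and 11.21]{LOT}, it is graded homotopy equivalent to
$\mathit{gCFK}^-(P_n(K))$. In particular, its homology after setting $U=0$ is
$\hfkhat(P_n(K))$. The double coset $\gr(x)\gr(v)$ contains a unique element
$(a;0,0;d)$, and $a$ and $d$ are the gradings $M-2A$ and $A$ of $x\bt v$, up to
overall shifts. Thus
\begin{equation}\label{eq:delta}
\delta(x\bt v)=a+d+C,
\end{equation}
with $C$ independent of $x$ and $v$. Both $\partial$ and $U$ lower $\delta$ by
one. The differential preserves $A$, and $U$ lowers it by one.

\section{The complex $\cfam(V,Q)\bt\cfdhat(X_{K,n})$}\label{sec:tensor}

In this section we choose two generators in each factor, and find a relation
among the $\delta$-gradings of their products.

\subsection{$\cfam$ of the Mazur pattern}\label{ssec:mazur}

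The module $\cfam(V,Q)$ was computed by Levine \cite[Sections 3--4]{Lev}; we
label it as in \cite[Section 3.1]{PW}. It has generators $x_0,x_2,x_4,y_2,y_4$ in
idempotent $\iota_0$ and $x_1,x_3,x_5,x_6,y_1,y_3,y_5,y_6$ in idempotent
$\iota_1$. Write $x\xr{I_1,\dots,I_l}y$ for
$m_{l+1}(x,\rho_{I_1},\dots,\rho_{I_l})=y$, with an unlabeled arrow for $m_1$. The
operations that remain at $U=0$ are
\begin{equation}\label{eq:hat}
\begin{aligned}
x_2&\xr{1}x_1,\qquad & x_1&\xr{2}x_0,\qquad & x_2&\xr{12}x_0,\\
x_4&\xr{1}x_3, & x_3&\xr{2}y_2, & x_4&\xr{12}y_2,\\
y_4&\xr{1}y_3, & y_3&\xr{2,1}y_1, & y_4&\xr{12,1}y_1.
\end{aligned}
\end{equation}
The others are
\begin{equation}\label{eq:minus}
\begin{aligned}
x_1&\to U^2y_1,\qquad & x_i&\to Uy_i\ \ (2\leq i\leq6),\qquad & y_2&\xr{1}Uy_1,\\
x_0&\xr{3}Uy_1, & x_1&\xr{23}Uy_1, & x_2&\xr{123}Uy_1,\\
y_2&\xr{3,2,1}Uy_5, & x_3&\xr{23,2,1}Uy_5, & x_4&\xr{123,2,1}Uy_5,\\
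x_2&\xr{3,2,1}Ux_5, & y_4&\xr{3,2,1}Uy_6, & x_4&\xr{3,2,1}Ux_6.
\end{aligned}
\end{equation}

Applying \eqref{eq:grA} to the two arrows from $x_1$ to $y_1$ shows that
$\pi(\rho_{23})=(0,1)$ is an integer multiple of $\pi(h_A)$. As $(0,1)$ is
primitive in $\pi(G)$, we may take $\pi(h_A)=(0,1)$. Define two homomorphisms on
$G$ by
\[
p(a;b,c;d)=b,\qquad q(a;b,c;d)=c-nb .
\]
They satisfy
\begin{equation}\label{eq:dual}
p(h_A)=q(h_D)=0,\qquad p(h_D)=q(h_A)=1.
\end{equation}
Hence $p$ is well defined on homogeneous elements of $\cfam(V,Q)$, and $q$ on
those of $N$.

\begin{lemma}\label{lem:pattern}
For every basis element $v\in\iota_1N$, the products $y_5\bt v$ and $x_6\bt v$
represent nonzero classes in $\hfkhat(Q_n(K))$. Moreover, $p(y_5)-p(x_6)=1$.
\end{lemma}

\begin{proof}
Neither $y_5$ nor $x_6$ appears in \eqref{eq:hat}. So, at $U=0$, their products
with $\iota_1N$ span a direct summand with zero differential. Applying
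\eqref{eq:grA} to the arrows from $x_4$ to $Uy_5$ and to $Ux_6$ gives
$p(y_5)-p(x_6)=p(\rho_{123})-p(\rho_3)=1$.
\end{proof}

\subsection{The grading $q$ on $\cfdhat(X_{K,n})$}\label{ssec:cfd}

Write $g=g(K)$.

\begin{lemma}\label{lem:companion}
If $(g,n)\neq(0,0)$, there are basis elements $v,v'\in\iota_1N$, possibly equal,
with
\[q(v)-q(v')=2g+|n|-1.\]
\end{lemma}

\begin{proof}
Each of the two bases of $\iota_0N$ has largest Alexander grading $g$ and smallest
Alexander grading $-g$. On $\iota_0N$ we have $q=-A$. By \eqref{eq:grD}, the map
$D_I$ lowers $q$ by $q(\rho_I)$, where
\[
q(\rho_3)=-q(\rho_1)=\tfrac{1+n}2,\qquad q(\rho_{123})=q(\rho_2)=\tfrac{1-n}2 .
\]

Suppose $n\leq0$. Choose $\xi_i$ and $\eta_j$ with $A(\xi_i)=g$ and
$A(\eta_j)=-g$. By \eqref{eq:alex}, each of $i,j$ is odd or zero, and if either is
zero then $2\tau=2g>n$. So $v=D_3\eta_j$ and $v'=D_1\xi_i$ are basis elements, and
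$q(v)=-q(v')=g-\frac{1+n}2$.

Suppose $n>0$. Choose $\xi_i$ and $\eta_j$ with $A(\xi_i)=-g$ and $A(\eta_j)=g$.
By \eqref{eq:alex}, both $i$ and $j$ are even, and if either is zero then
$2\tau=-2g<n$. So $v=D_{123}\xi_i$ is a basis element, and $\eta_j=D_2v'$ for a
basis element $v'$. Here $q(v)=-q(v')=g-\frac{1-n}2$.
\end{proof}

\subsection{The $\delta$-grading on the tensor product}\label{ssec:delta}

\begin{lemma}\label{lem:mixed}
Let $x,x'$ be generators of $\cfam(V,Q)$ and $v,v'$ basis elements of $N$, all in
idempotent $\iota_1$. Then
\[
\delta(x\bt v)-\delta(x'\bt v)-\delta(x\bt v')+\delta(x'\bt v')
=2\bigl(p(x)-p(x')\bigr)\bigl(q(v)-q(v')\bigr).
\]
\end{lemma}

\begin{proof}
Enlarge $G$ by allowing all four entries in \eqref{eq:law} to be real. Powers then
extend to real exponents by $(a;b,c;d)^t=(ta;tb,tc;td)$, and \eqref{eq:law} gives
\begin{equation}\label{eq:comm}
h_D^{\,s}\,h_A^{\,t}=h_A^{\,t}\,h_D^{\,s}\,\lambda^{2st}.
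\end{equation}
By \eqref{eq:dual}, each element $\gamma$ factors uniquely as
\[
\gamma=h_A^{\,q(\gamma)}\,(a;0,0;d)\,h_D^{\,p(\gamma)} .
\]
Put $f(\gamma)=a+d$. The function $f$ is constant on the double cosets
$\langle h_A\rangle\gamma\langle h_D\rangle$. The middle factor is central, so to
bring a product $\gamma\gamma'$ into this form we need only move
$h_D^{\,p(\gamma)}$ past $h_A^{\,q(\gamma')}$. By \eqref{eq:comm},
\[
f(\gamma\gamma')=f(\gamma)+f(\gamma')+2p(\gamma)q(\gamma').
\]
Equation \eqref{eq:delta} therefore reads
\[
\delta(x\bt v)=C+f(x)+f(v)+2p(x)q(v).
\]
The first three terms cancel in the alternating sum.
\end{proof}

\section{The $\delta$-thickness of $Q_n(K)$}\label{sec:thick}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
There is nothing to prove if $(g,n)=(0,0)$. Otherwise take $v,v'$ from
Lemma~\ref{lem:companion}. By Lemmas~\ref{lem:pattern} and~\ref{lem:mixed},
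\[
\bigl[\delta(y_5\bt v)-\delta(x_6\bt v)\bigr]
+\bigl[\delta(x_6\bt v')-\delta(y_5\bt v')\bigr]=2\,(2g+|n|-1).
\]
All four products are nonzero in $\hfkhat(Q_n(K))$ by Lemma~\ref{lem:pattern}, so
each bracket is at most $\thi(Q_n(K))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bound}, $Q_n(K)$ is thick unless $K=O$ and $|n|\leq1$. In
these three cases $N$ is just the unstable chain. It has one generator
$\xi=\xi_0=\eta_0$ in idempotent $\iota_0$ and, when $n=\pm1$, one generator $\mu$
in idempotent $\iota_1$. We read the differentials from \eqref{eq:hat} and
\eqref{eq:minus}, omitting the symbol $\bt$.

\smallskip
\noindent\textbf{Case 1:} $n=0$, so $D_{12}\xi=\xi$. At $U=0$ the differential is
$x_2\xi\mapsto x_0\xi$, $x_4\xi\mapsto y_2\xi$. Only $y_4\xi$ survives, so
$Q_0(O)$ is thin.

\smallskip
\noindent\textbf{Case 2:} $n=1$, so $D_{123}\xi=\mu$ and $D_2\mu=\xi$. At $U=0$
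the differential is $x_1\mu\mapsto x_0\xi$, $x_3\mu\mapsto y_2\xi$. Thus $y_1\mu$
and $y_3\mu$ survive. Over $\F_2[U]$, the elements
\[
\partial(x_2\xi)=Uy_2\xi+Uy_1\mu,\qquad \partial(x_3\mu)=y_2\xi+Uy_3\mu
\]
are homogeneous. Hence $\delta(y_1\mu)=\delta(y_2\xi)=\delta(y_3\mu)-1$, and
$Q_1(O)$ is thick.

\smallskip
\noindent\textbf{Case 3:} $n=-1$, so $D_1\xi=D_3\xi=\mu$. At $U=0$ the
differential is $x_2\xi\mapsto x_1\mu$, $x_4\xi\mapsto x_3\mu$,
$y_4\xi\mapsto y_3\mu$. The seven surviving generators form three groups, joined
over $\F_2[U]$ by
\[
\partial(x_0\xi)=\partial(y_2\xi)=Uy_1\mu,\qquad
\partial(x_5\mu)=Uy_5\mu,\qquad \partial(x_6\mu)=Uy_6\mu .
\]
Each group lies in one $\delta$-grading and occupies exactly two consecutive
Alexander gradings. The set of Alexander gradings occurring in any one
$\delta$-grading is symmetric about $0$, which a pair of consecutive integers
never is. So every group shares its $\delta$-grading with another. As there are
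only three groups, they all have the same $\delta$-grading, and $Q_{-1}(O)$ is
thin.
\end{proof}

\end{document}
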